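# Finite-size corner transfer matrix spectrum of eight-vertex and free Fermion systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** For the zero-field eight-vertex model of finite size, the generator of the corner transfer matrix (CTM) is the interacting spin chain

$$
L_N=-\sum_{n=1}^{N-1}n\left(J_x\sigma^x_n\sigma^x_{n+1}+J_y\sigma^y_n\sigma^y_{n+1}+J_z\sigma^z_n\sigma^z_{n+1}\right).
$$

We prove for all non-critical couplings that its levels, up to an excitation energy proportional to $N$, are Baxter's equidistant levels with Baxter's multiplicities, up to an error exponentially small in $N$. The corresponding result is proved for the generalised free Fermion system at every non-critical pair of parameters $(\lambda,h)$.

## 1 Introduction

Eckle and Truong [1] have studied the CTM generator of a finite free Fermion vertex system,

$$
L_0=\sum_{n=1}^{N-1}n\left(\sigma^x_n\sigma^x_{n+1}+\lambda\sigma^y_n\sigma^y_{n+1}+h(\sigma^z_n+\sigma^z_{n+1})\right).\tag{1}
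$$

For $\lambda>h^2$ they expressed its eigenvectors through elliptic polynomials. An approximate evaluation of these gave equidistant levels at large $N$, with an $N$-dependent shift and no estimate of the error. Behind their work lies the question of how much of Baxter's CTM spectrum [2] is present in a finite system. Baxter obtained that spectrum for the full eight-vertex model, but on the infinite lattice and under assumptions on the existence and analyticity of the limit.

We recall the cases which have been treated:

- *Free Fermions on special lines of the $(\lambda,h)$ plane*, where classical orthogonal polynomials appear [3, 4].
- *Free Fermions on the half-infinite chain below the critical field*, solved by Cuerno [5] with generating functions.
- *The six-vertex model on the half-infinite chain*, studied by Bethe ansatz and perturbation theory [4, 6] and through the quantum affine algebra [7].
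- *Finite interacting chains*, for which there is numerical evidence from density matrices [8] and from the generator itself [9].

It is also known that the generator of the infinite chain shifts the spectral parameter [10]. Gritsev and Polkovnikov [11] concluded formally from this that it produces periodic motion. We know of no proof of equidistance for a finite interacting chain.

In this paper we give such a proof for

$$
L_N=\sum_{n=1}^{N-1}n\,e_n,\qquad e_n=-\sum_{a=x,y,z}J_a\sigma^a_n\sigma^a_{n+1}.\tag{2}
$$

We assume only that the largest of the $|J_a|$ is attained once, which excludes exactly the critical couplings. Spin rotations then allow us to take $J_z>|J_x|\ge|J_y|$. Put

$$
\frac1\Delta=\frac1\pi\int_0^{\pi/2}\frac{J_z\,d\varphi}{\sqrt{(J_z^2-J_x^2\sin^2\varphi)(J_z^2-J_y^2\sin^2\varphi)}}=\frac{K(\kappa)}{\pi\sqrt{J_z^2-J_y^2}},\qquad \kappa^2=\frac{J_x^2-J_y^2}{J_z^2-J_y^2},\tag{3}
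$$

and define integers $d_0\le d_1\le\dots$ by

$$
\sum_{j\ge0}x^{d_j}=\prod_{n\ge1}(1+x^n).\tag{4}
$$

Let $E_0^\pm\le E_1^\pm\le\dots$ be the eigenvalues of $L_N$, with multiplicity, in the sectors $\prod_n\sigma^x_n=\pm1$. We shall find constants $C,c>0$, depending only on the couplings, such that

$$
\left|E_j^\pm-E_0^+-d_j\Delta\right|\le Ce^{-cN}\qquad\text{whenever } d_j\le cN.\tag{5}
$$

For (1) we may take $|\lambda|\le1$ and $h\ge0$. The non-critical regions are the ordered one, $|\lambda|<1$ and $2h<1+\lambda$, and the disordered one, $2h>1+\lambda$. We set $\nu=0$ in the first and $\nu=\frac12$ in the second. The single-particle energies $\varepsilon_0\le\varepsilon_1\le\dots$ will be shown to satisfy

$$
\left|\varepsilon_j-\frac{2\pi}{I}(j+\nu)\right|\le Ce^{-cN}\quad\text{for } j\le cN,\qquad I=\int_0^{2\pi}\frac{dp}{|e^{ip}+\lambda e^{-ip}-2h|}.\tag{6}
$$

Section 2 explains the method and collects the locality estimates. In section 3 we show that spins near the corner move periodically. Section 4 constructs a conserved kink number, and section 5 shows that each kink costs a fixed energy. Section 6 deals with the free ends. These results are combined in section 7 to give (5). Section 8 proves (6), and section 9 contains our conclusions. The Appendix checks limiting cases and compares with [1].

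## 2 Method for finding the spectrum of $L_N$

Periodic motion near the corner quantises every level which can be excited from the corner. The main problem is to show that there are no other low levels, either in the bulk or at the far end. Once this is done, the integers follow by continuity from the Ising limit, as in Baxter's argument.

We therefore replace $(J_x,J_y,J_z)$ by $(sJ_x,sJ_y,J_z)$ with $0\le s\le1$, and choose for each $s$ the unit of energy so that $\Delta=1$. Constants $C,c>0$ may change from line to line, but never depend on $N$ or $s$. We may assume $N$ large.

In a sector of fixed parity we use the dual variables

$$
\mu_n=\sigma_1^x\cdots\sigma_n^x,\qquad F_n=\sigma^z_n\sigma^z_{n+1},\qquad k_n=\tfrac12(1-F_n),\qquad 1\le n\le N-1 .
$$

These are independent spins, $F_n$ flips $\mu_n$, and $k_n$ counts a kink. With $\mu_0=1$ and $\mu_N=\pm1$,

$$
e_n=-(J_z-J_y\mu_{n-1}\mu_{n+1})F_n-J_x\mu_{n-1}\mu_{n+1}.\tag{7}
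$$

At $s=0$ we have $e_n=k_n-\frac12$. Formula (7) also defines $e_n$ on the infinite dual chain. In both sets of variables, operators built from bonds $n$ and $m$ commute when $|n-m|\ge2$.

An operator is *localised at $n$* if, for every $r$, it lies within $Ce^{-cr}$ in norm of an operator supported in $[n-r,n+r]$. A *density* is a family of self-adjoint operators $x_n$, localised at $n$ with common constants. Partial traces give a decomposition $x_n=\sum_r x_{n,r}$ into terms with these supports and with norms at most $Ce^{-cr}$. A density defines a derivation $D_xA=i\sum_n[x_n,A]$.

We use the Lieb–Robinson bounds in the following form [12]. A density, which may depend continuously on time, generates a flow of automorphisms on any finite or infinite chain, with these properties:

- Over bounded times the flow and its inverse preserve localisation, with uniform constants. An operator $A$ supported in $\Lambda$ stays supported within distance $r$ of $\Lambda$, up to an error $C|\Lambda|e^{-cr}\|A\|$.
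- Over bounded times, dropping terms which reach further than $r$ from $n$ changes the image of an operator localised at $n$ by $O(e^{-cr})$.
- At any time $t$, the image of a strictly local $A$ lies within $C_Ae^{c'|t|-cr}$ of an operator supported in $[-r,r]$. Here $c$ and $c'$ do not depend on $A$.

Identities between derivations are understood on localised operators, on which all series below converge exponentially.

We also need a version for growing couplings (general results of this kind are in [13]). Consider two Hamiltonians whose $n$-th terms act on the sites $n-1,n,n+1$, have norm at most $C(|n|+1)$, and agree for $|n|\le r$. They may depend on time. On a given bounded time interval there is $\delta>0$ such that the two evolutions satisfy

$$
\|A^{(1)}(t)-A^{(2)}(t)\|\le Ce^{-cr}\|A\|\qquad\text{if $A$ is supported in } |n|\le\delta r.\tag{8}
$$

To see this, let $A$ be supported in $|n|\le p$ and discard the terms with $|n|>2p$. The remaining terms have norm $O(p)$, and at least $p/2-2$ overlapping terms are needed to reach a discarded one. The Lieb–Robinson iteration bounds the error after a time $t_0$ by

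$$
Cp\|A\|\sum_{j\ge p/2-2}\frac{(Cpt_0)^j}{j!}.
$$

This is at most $C2^{-p}\|A\|$ for a small $t_0$ independent of $p$. The support has now at most tripled, and a bounded number of such steps gives (8).

## 3 Unitary vertex weights – periodic motion at the corner

Let $\varphi_z(u)$ solve $\varphi_z'=2J_z\cos\varphi_x\cos\varphi_y$ with $\varphi_z(0)=0$. Here $\varphi_x,\varphi_y\in(-\pi/2,\pi/2)$ are defined by $J_z\sin\varphi_a=J_a\sin\varphi_z$. Writing $c_a=\cos\varphi_a$ and $s_a=\sin\varphi_a$, we have

$$
\varphi_x'=2J_xc_yc_z,\qquad J_xs_y=J_ys_x,\qquad\text{and cyclically.}\tag{9}
$$

The eight-vertex weights on their unitary line are

$$
R_n(u)=\exp\Big(\frac i2\sum_a\varphi_a(u)\,\sigma_n^a\sigma_{n+1}^a\Big),\qquad g_n=iR_n^{-1}R_n'=-\frac12\sum_a\varphi_a'\,\sigma^a_n\sigma^a_{n+1}.\tag{10}
$$

By (3), $\varphi_z$ increases by $2\pi$ in the time $2\pi/\Delta=2\pi$. Hence $R_n(0)=1$, $g_n(0)=e_n$ and $R_n(u+2\pi)=-R_n(u)$.

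The Pauli algebra gives

$$
R_2\sigma_2^xR_2^{-1}=c_yc_z\,\sigma_2^x+s_ys_z\,\sigma_3^x-c_ys_z\,\sigma_2^y\sigma_3^z+s_yc_z\,\sigma_2^z\sigma_3^y
$$

and its cyclic permutations. For $R_1^{-1}\sigma_2^xR_1$ one replaces site 3 by site 1 and $s_a$ by $-s_a$. It follows that

$$
R_2e_1R_2^{-1}-g_1=R_1^{-1}e_2R_1-g_2 .
$$

Indeed, the nearest-neighbour terms cancel by the first of eqs. (9), the terms $\sigma_1^a\sigma_3^a$ agree, and the three-spin terms agree by the second. This is Sutherland's identity [14],

$$
R_nR_{n+1}e_n-e_{n+1}R_nR_{n+1}=i\left(R_n'R_{n+1}-R_nR_{n+1}'\right).\tag{11}
$$

Consider a row $U=U_{a,b}=R_aR_{a+1}\cdots R_b$. Insert (11) into the row, multiply by $n$ and sum over $a\le n<b$. The result is $iU'=UX-YU$, with

$$
X=\sum_{n=a}^{b-1}n\,e_n+b\,g_b(u),\qquad Y=(a-1)g_a(u)+\sum_{n=a+1}^{b}(n-1)e_n .
$$

If $iW_X'=W_XX$ and $iW_Y'=W_YY$, both with initial value 1, then

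$$
U_{a,b}=W_Y^{-1}W_X.\tag{12}
$$

By (8), the operator $\sum_n ne_n$ generates a flow $\alpha_u$ on the infinite chain. In the original spin variables this flow preserves the algebra of the sites $n\ge1$, since the bond $n=0$ has weight zero.

Take $a=1$ and $u=2\pi$ in (12), so that $U=\pm1$ and $W_X=\pm W_Y$. Let $b\to\infty$. By (8), conjugation with $W_X$ tends to $\alpha_{2\pi}$. Conjugation with $W_Y$ leaves site 1 fixed, and in the limit it acts on site $n+1$ as $\alpha_{2\pi}$ acts on site $n$. By induction $\alpha_{2\pi}$ fixes every site $n\ge1$. Applying (8) once more, we obtain for some $\delta>0$

$$
\left\|e^{2\pi iL_N}Ae^{-2\pi iL_N}-A\right\|\le Ce^{-cN}\|A\|\qquad\text{if $A$ is supported in }[1,\delta N].\tag{13}
$$

## 4 The conserved charges and the kink number

In this section and the next we work on the infinite dual chain, where (11) and (12) hold unchanged. Let $\tau$ be the shift $n\to n+1$. From (8) and (12),

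$$
\gamma_u(A):=\lim_{a\to-\infty,\ b\to\infty}U_{a,b}^{-1}AU_{a,b}=\alpha_u\tau\alpha_{-u}\tau^{-1}(A).\tag{14}
$$

The first expression shows that $\gamma_u$ commutes with $\tau$. Since $iU_{a,b}^{-1}U_{a,b}'=\sum_nU_{n+1,b}^{-1}\,g_n\,U_{n+1,b}$, its generator is built from

$$
q_n(u)=\lim_{b\to\infty}U_{n+1,b}^{-1}\,g_n\,U_{n+1,b},\qquad q_n(0)=e_n.\tag{15}
$$

To see that this is a density, take $n=0$ and apply (8) to each factor in (12). Successive approximants then differ by $O(e^{-cb})$. Their derivatives in $u$ and $s$ grow only as powers of $b$. On a compact interval one has, in supremum norms, $\|f'\|^2\le C\|f\|(\|f\|+\|f''\|)$, so the derivatives of the differences are exponentially small too.

Thus $q_n(u)$ and its derivatives in $u$ and $s$ are densities, of period $2\pi$ in $u$. Writing $D_u$ for the derivation of $q(u)$, we have $\partial_u\gamma_u=D_u\gamma_u$.

Now $\tau_u=\gamma_u\tau=\alpha_u\tau\alpha_{-u}$ commutes with $\tau_0=\tau$. Conjugating with $\alpha_v$ shows that all the $\tau_u$ commute, and that $\alpha_v\tau_u\alpha_{-v}=\tau_{u+v}$. Differentiation gives the boost relations of [10],

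$$
[D_u,D_v]=0,\qquad \alpha_vD_u\alpha_{-v}=D_{u+v}.\tag{16}
$$

Let $\bar q_n$ be the average of $q_n(u)$ over a period, with derivation $\bar D$ and flow $\theta_t$. By (16), $\bar D$ commutes with every $D_u$ and every $\alpha_v$. Because the $D_u$ commute, the time-one flow of $\int_0^uq_n(v)\,dv$ satisfies the same differential equation in $u$ as $\gamma_u$. Therefore

$$
\theta_{2\pi}=\gamma_{2\pi}=\mathrm{id}.
$$

At $s=0$ we have $\bar q_n=k_n-\frac12$. So $\bar q$ is a deformation of the kink number $\mathcal N=\sum_nk_n$ whose flow remains periodic.

We undo this deformation by a form of quasi-adiabatic continuation [15]. Put $y_n=\partial_s\bar q_n$. Differentiating $\theta_{2\pi}=\mathrm{id}$ with respect to $s$ gives $\int_0^{2\pi}\theta_tD_y\theta_{-t}\,dt=0$. For the density

$$
G_n=\frac1{2\pi}\int_0^{2\pi}t\,\theta_t(y_n)\,dt
$$

an integration by parts then gives $[\bar D,D_G]=D_y=\partial_s\bar D$. Define the flow $\beta$ by $\partial_s\beta=\beta D_G$, with $\beta=\mathrm{id}$ at $s=0$. Then $\beta\bar D\beta^{-1}$ does not depend on $s$, and so

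$$
\beta\bar D\beta^{-1}=i[\mathcal N,\,\cdot\,].\tag{17}
$$

A hat will denote transport by $\beta$, as in $\hat e_n=\beta(e_n)$ and $\hat D_u=\beta D_u\beta^{-1}$. By (17), both $\hat D_u$ and $\hat\alpha_v$ commute with the rotations generated by $\mathcal N$.

Let $\omega$ be the product state without kinks, and $|0\rangle$ its vector in the Fock space of kinks. Average each term $\hat q_{n,r}(u)$ over the rotations generated by $\mathcal N$, and subtract its value in $\omega$. This leaves $\hat D_u$ unchanged. The new terms conserve $\mathcal N$ and annihilate $|0\rangle$. Each therefore lies between $\pm Ce^{-cr}\sum_{|j-n|\le r}k_j$.

Their sum is an operator $Q(u)$ which commutes with $\mathcal N$ and obeys $iQ(u)A|0\rangle=(\hat D_uA)|0\rangle$. On the subspace $\mathcal N=p$, the operator $Q(u)$ and its first derivatives in $u$ and $s$ have norm at most $Cp$. By (17),

$$
\frac1{2\pi}\int_0^{2\pi}Q(u)\,du=\mathcal N.\tag{18}
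$$

Finally, write $k_n=a_n^*a_n$, where $a_n$ removes a kink. The operator $\hat\alpha_v(a_n)$ also lowers $\mathcal N$, so it annihilates $|0\rangle$. Hence $\omega\circ\hat\alpha_v=\omega$, and $A|0\rangle\mapsto\hat\alpha_v(A)|0\rangle$ is a unitary map. It commutes with $\mathcal N$, and by (16) it conjugates $Q(u)$ into $Q(u+v)$.

## 5 Lower bound for the energy of kinks

The operator $Q=Q(0)$ measures the energy above $\omega$. If $A$ is a localised unitary and $\rho$ is the state of the vector $\xi=A|0\rangle$, then

$$
\sum_n(\rho-\omega)(\hat e_n)=-i\,\omega(A^*\hat D_0A)=\langle\xi,Q\xi\rangle.\tag{19}
$$

Every state which is free of kinks outside a finite interval is a mixture of such states.

We shall repeatedly cut states into pieces. For an interval $M=[m,m')$, let $\rho\otimes_M\rho'$ be the product of the restriction of $\rho$ to $M$ and that of $\rho'$ to the complement. For any density $x_n$,

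$$
\Big|\sum_n\big[(\rho\otimes_M\rho')(x_n)-1_{n\in M}\,\rho(x_n)-1_{n\notin M}\,\rho'(x_n)\big]\Big|\le\sum_{l=m,m'}\big(w_l(\rho)+w_l(\rho')\big),\tag{20}
$$

where

$$
w_l(\rho)=C\sum_je^{-c|j-l|}\rho(k_j)^{1/2}.
$$

Indeed, a term $x_{n,r}$ contributes only if its support $\Lambda$ straddles an endpoint of $M$. On $\Lambda$ each of the three states differs from $\omega$ in norm by at most $2\sum_{j\in\Lambda}\big(\rho(k_j)^{1/2}+\rho'(k_j)^{1/2}\big)$. Summing over $n$ and $r$ gives (20). On a finite chain, an endpoint of $M$ at an end of the chain is not counted. By the Cauchy–Schwarz inequality, for any set $\Lambda$,

$$
\sum_{l\in\Lambda}w_l(\rho)\le C\sqrt{|\Lambda|\,\rho(\mathcal N)}.\tag{21}
$$

Suppose now that $Q\ge0$ for some value of $s$. We show that this inequality improves itself.

Let $\zeta_t$ be the flow of $\hat e_n$. It preserves $\omega$ and acts on the Fock space as $e^{itQ}$. Take a strictly local unitary $A$, put $\xi=A|0\rangle$, and let $\rho_t$ be the state of $\zeta_t(A)|0\rangle$ for $t>0$. Write $z_n=(\rho_t-\omega)(\hat e_n)$. Then $\rho_t(\mathcal N)$ and $E=\sum_nz_n=\langle\xi,Q\xi\rangle$ do not depend on $t$. The Lieb–Robinson bound gives

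$$
|z_n|+\rho_t(k_n)^{1/2}\le C_Ae^{c(vt-|n|)},
$$

with $v$ independent of $A$ and $s$.

Let $\hat B=i\sum_nn[\hat e_n,\cdot\,]$ be the generator of $\hat\alpha$. By (16), $[\hat B,\hat D_0]=\hat D_0'$, where the prime denotes $\partial_u$, and $\hat D_0'$ commutes with $\hat D_0$. Hence $\zeta_{-t}\hat B\zeta_t=\hat B+t\hat D_0'$, and the first moment of the energy moves uniformly:

$$
b(t):=\sum_nn\,z_n=-i\,\omega\big(\zeta_t(A)^*\,\hat B\,\zeta_t(A)\big)=b(0)+t\,\langle\xi,Q'(0)\xi\rangle.\tag{22}
$$

Apply (20) to $\rho_t$ and $\omega$, use $Q\ge0$, and send one endpoint of $M$ to infinity. This shows that $\sum_{n\ge m}z_n$ and $\sum_{n<m}z_n$ are both at least $-w_m(\rho_t)$. Their sum is $E$, so both are at most $E+w_m(\rho_t)$. In the identity

$$
b(t)=\sum_{m\ge1}\sum_{n\ge m}z_n-\sum_{m\le0}\sum_{n<m}z_n
$$

the terms with $|m|>vt$ contribute $O(1)$. With (21) we obtain $|b(t)|\le vtE+O(\sqrt t)$ as $t\to\infty$. Comparison with (22) gives $\pm Q'(0)\le vQ(0)$.

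The unitary maps at the end of section 4 turn this into $\pm Q'(u)\le vQ(u)$ for every $u$. Therefore $Q(u)\le e^{2\pi v}Q$ throughout a period, and (18) yields

$$
Q\ge c_0\,\mathcal N,\qquad c_0=e^{-2\pi v}.\tag{23}
$$

It remains to remove the assumption $Q\ge0$. The infimum of $\langle Q\rangle/\langle\mathcal N\rangle$ is continuous in $s$, by the bound on $\partial_sQ$. It equals 1 at $s=0$, and we have just shown that it never lies in $[0,c_0)$. Hence (23) holds for all $0\le s\le1$.

## 6 The homogeneous chain with free ends

Fix a parity sector. Let $H_N=\sum_{n=1}^{N-1}e_n$, with lowest eigenvalue $E_H$. We dress the finite chain with the flow $\beta^N$ generated by those terms $G_{n,r}$ whose support lies in $[1,N-1]$. This flow is a unitary conjugation, and hats now refer to it.

The dressed $e_n$ form a density. They differ from their infinite-chain counterparts by $O(e^{-c\min(n,N-n)})$. Extending a state $\rho$ by $\omega$ outside the chain, we obtain from (19) and (23)

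$$
\rho(\hat H_N)-\omega(\hat H_N)\ge c_0\,\rho(\mathcal N)-C,\qquad\text{hence}\qquad \hat H_N-E_H\ge c_0\,\mathcal N-C.\tag{24}
$$

If $\rho$ has no kinks within distance $\ell/2$ of the ends, the constant $C$ in the first inequality may be replaced by $Ce^{-c\ell}$.

States of low energy have their kinks near the ends. To see this, let $\rho(\hat H_N)\le E_H+g$ with $g\le1$, so that $\rho(\mathcal N)\le C$. Take $M=[m,N-m)$ with $\ell/2\le m\le\ell$. Two applications of (20) give

$$
\rho(\hat H_N)\ge(\omega\otimes_M\rho)(\hat H_N)+(\rho\otimes_M\omega-\omega)(\hat H_N)-2w_m(\rho)-2w_{N-m}(\rho).
$$

The first term on the right is at least $E_H$, and the second is bounded below by (24). Averaging over $m$ with (21), we find

$$
c_0\sum_{\ell\le j<N-\ell}\rho(k_j)\le g+C\ell^{-1/2}.\tag{25}
$$

Next we show that, in each sector,

$$
\text{the lowest eigenvalue of $H_N$ is simple, with a gap at least $g_0>0$ independent of $N$ and $s$.}\tag{26}
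$$

The bulk gap is familiar from the Bethe ansatz [16]. Here we must also exclude low states bound to the ends, and we do so by positivity.

In the basis where the $\mu_n$ are diagonal, (7) shows that the off-diagonal entries of $\mathsf H=H_N-E_H$ are at most $-c_1<0$ for single flips, and zero otherwise. By the Perron–Frobenius theorem the ground state is simple and strictly positive. If (26) fails, there is thus a sequence of chains with $N\to\infty$ whose gaps $g$ tend to zero.

A real eigenvector $\xi$ with $\mathsf H\xi=g\xi$ must change sign. Its positive and negative parts $\xi_\pm\ge0$ satisfy

$$
\langle\xi_\pm,\mathsf H\xi_\pm\rangle=g\|\xi_\pm\|^2+\langle\xi_+,\mathsf H\xi_-\rangle\le g\|\xi_\pm\|^2 .
$$

Normalising them gives non-negative unit vectors $\phi_1,\phi_2$ with disjoint supports and energies at most $g$.

By (25), for a large fixed $\ell$ both dressed vectors are free of kinks in $[\ell,N-\ell)$ with probability at least $0.99$. Let their kink-free components be $\chi_1\otimes|0\rangle$ and $\chi_2\otimes|0\rangle$. The operator $|\chi_1\rangle\langle\chi_2|$ acts near the ends, has norm at most 1, and has matrix element at least $0.97$ between the two dressed vectors.

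Undressing and truncating it, we get an operator $A$ with $\|A\|\le1$ and $|\langle\phi_1,A\phi_2\rangle|\ge\frac12$, supported in a set $\Lambda$ of bounded size. Put $V=\sum_{n\in\Lambda}F_n$. The entries of $e^V$ between configurations which agree outside $\Lambda$ are at least 1. They therefore dominate those of $A$, and

$$
\langle\phi_1,e^V\phi_2\rangle\ge\tfrac12.\tag{27}
$$

On the other hand, let $\phi_2'=e^{-\mathsf H}\phi_2$. This vector is non-negative, with $\|\phi_2'-\phi_2\|\le\sqrt g$ and $\|\mathsf H\phi_2'\|\le1$. For fixed $t>0$ consider the entire function

$$
f_t(z)=\langle\phi_1,e^{-t\mathsf H+zV}\phi_2'\rangle,\qquad |f_t(z)|\le e^{|z||\Lambda|}.
$$

For $-c_1t\le z\le0$, the entries of the exponential lie between zero and those of $e^{-t\mathsf H}$. Since $\phi_1\perp\phi_2$, this gives

$$
0\le f_t(z)\le f_t(0)\le\sqrt{(1+t)g}\to0 .
$$

By Vitali's theorem $f_t(1)\to0$ along the sequence.

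The commutator $[\mathsf H,e^{rV}]$ is bounded uniformly in $N$ for $0\le r\le1$. Duhamel's formula therefore gives $\|(e^{-t\mathsf H+V}-e^V)\phi_2'\|\le Ct$. So the upper limit of the left side of (27) is at most $Ct$ for every $t>0$. This contradiction proves (26).

## 7 Confinement to the corner and asymptotic behaviour of the levels

We stay in one parity sector, with levels $E_j$. Let $\rho_H$ be the ground state of $\hat H_N$. By (24), $\rho_H(\mathcal N)\le C$. For an arbitrary state $\rho$ put

$$
\rho^{(m)}=\rho\otimes_{[m,N)}\rho_H,\qquad S=\sum_jj\,\rho(k_j).
$$

Inequality (20) gives

$$
\sum_{n\ge m}(\rho-\rho_H)(\hat e_n)\ge\rho^{(m)}(\hat H_N)-E_H-w_m(\rho)-w_m(\rho_H).
$$

We sum this over $1\le m\le N-1$, using $L_N=\sum_m\sum_{n\ge m}e_n$ and $E_0\le\rho_H(\hat L_N)$. The errors are bounded by (21) and by $\sum_j\rho(k_j)^{1/2}\le C\sqrt{S\ln N}$. The result is

$$
\rho(\hat L_N)-E_0\ge\sum_m\big[\rho^{(m)}(\hat H_N)-E_H\big]-C\sqrt{S\ln N}-C\sqrt N.\tag{28}
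$$

By (24) the sum over $m$ is at least $c_0S-CN$. Consequently

$$
\hat L_N-E_0\ge\frac{c_0}2\sum_jj\,k_j-CN.\tag{29}
$$

Let $\Omega$ be a ground state of $L_N$, and $\xi$ a normalised eigenvector with energy $E\le E_0+\eta N$, where $\eta<1$ will be fixed shortly. Let $\rho_0,\rho_1$ be their dressed states, and take $\rho=\frac12(\rho_0+\rho_1)$.

By (29), $S\le CN$. The errors in (28) are then $O(\sqrt{N\ln N})$, so the sum over $m$ is at most $2\eta N$. Its terms are non-negative. Hence for some $m\le\delta N/4$, with $\delta$ as in (13),

$$
\rho_i^{(m)}(\hat H_N)-E_H\le C\eta/\delta,\qquad i=0,1.
$$

By (26) we can fix $\eta$ so small that both $\rho_i^{(m)}$ lie within $\frac14$ of $\rho_H$ in norm. The restrictions of $\rho_0$ and $\rho_1$ to $[m,N)$ then differ by at most $\frac12$.

If the restrictions of two unit vectors to a tensor factor differ by $d$ in trace norm, there is a unitary on the other factor whose matrix element between them has modulus at least $1-d/2$ [17]. We thus obtain a unitary on $[1,m)$ with matrix element at least $\frac34$. Undressing spreads it over a further distance $\delta N/4$, up to an exponentially small error. An operator on the first $r$ dual sites acts on the first $r+1$ original spins. So there is an operator $A$ with

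$$
\operatorname{supp}A\subset[1,\delta N],\qquad\|A\|\le1,\qquad|\langle\xi,A\Omega\rangle|\ge\tfrac12.\tag{30}
$$

In other words, every low level can be excited from the corner. Taking the matrix element of (13) between $\xi$ and $\Omega$ gives $|e^{2\pi i(E-E_0)}-1|\le Ce^{-cN}$, and so

$$
\operatorname{dist}(E_j-E_0,\mathbb Z)\le Ce^{-cN}\qquad\text{whenever } E_j-E_0\le\eta N.\tag{31}
$$

The ordered eigenvalues are continuous in $s$, and (31) is uniform in $s$. At $s=0$ the generator is $\sum_nnk_n$ up to a constant, so that $E_j-E_0=d_j$ for $d_j<N$. A level with $d_j\le\eta N-1$ cannot leave the neighbourhood of this integer. Thus $|E_j-E_0-d_j|\le Ce^{-cN}$ for all $s$, in each sector.

To compare the two sectors, note that $\sigma_1^z$ reverses the parity and commutes with every term of $L_N$ except $e_1$. It changes the mean energy by at most $C$, so $|E_0^+-E_0^-|\le C$. Let $\Omega^+$ be the even ground state. At least half the weight of $\sigma_1^z\Omega^+$ lies on odd levels below $E_0^-+C$, and their number is bounded. One of them therefore has overlap at least $c$ with $\sigma_1^z\Omega^+$.

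By (13) and (31), $E_0^+-E_0^-$ is then within $Ce^{-cN}$ of an integer. At $s=0$ it vanishes, so by continuity the integer is zero. Restoring the unit of energy, we arrive at

$$
\boxed{\;E_j^\pm=E_0^++d_j\Delta+O(e^{-cN})\qquad\text{uniformly for } d_j\le cN.\;}
$$

This is (5), the main result of the paper.

It also determines the trace of $e^{-uL_N}$. By (29) and the min–max principle, each remaining level satisfies $E_j-E_0\ge c'd_j-CN$. By (5) it also satisfies $E_j-E_0\ge c'N$. Together these give $E_j-E_0\ge c''d_j$. The number of $j$ with $d_j\le d$ is $e^{O(\sqrt d)}$. Hence, for each $u>0$,

$$
\operatorname{Tr}\,e^{-u(L_N-E_0^+)}=2\prod_{n\ge1}\left(1+e^{-nu\Delta}\right)+O(e^{-c_uN}).\tag{32}
$$

## 8 The free Fermion system in a field

For (1) the same plan can be carried out at the level of single particles. By the method of Lieb, Schultz and Mattis [18], the energies of $L_0$ are $E_0+2\sum_jn_j\varepsilon_j$ with $n_j=0,1$. The $\varepsilon_j$ are the singular values of the $N\times N$ matrix $M_N$ of [1],

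$$
(M_N\psi)_n=(n-1)\psi_{n-1}+\lambda n\,\psi_{n+1}-h(2n-1)\psi_n\qquad(n<N),\tag{33}
$$

with last row $(N-1)(\psi_{N-1}-h\psi_N)$. Let $\mathsf K_N(\psi,\phi)=(M_N^T\phi,M_N\psi)$, whose eigenvalues are $\pm\varepsilon_j$. Let $M$ and $\mathsf K$ be the corresponding operators obtained by using (33) for all $n\in\mathbb Z$. They do not couple $n\le0$ to $n\ge1$.

The spectrum of $\mathsf K$ follows from the integrating factors of [1, 5], used on the unit circle. In Fourier variables

$$
M=\tfrac12(xf+fx),\qquad x=-i\partial_p-\tfrac12,\qquad f(p)=e^{ip}+\lambda e^{-ip}-2h .
$$

The function $f$ has no zero. Its winding number is 1 in the ordered region and 0 in the disordered one.

Pass to the functions $e^{-ip/2}f^{1/2}\psi$ and $e^{-ip/2}\bar f^{1/2}\phi$ of the variable $w=\int_0^pdp'/|f|$. This change is unitary. It turns $\mathsf K$ into $-i\partial_w$ combined with the exchange of the two components, on a circle of length $I$. The boundary conditions are periodic in the ordered region and antiperiodic in the disordered one. So the spectrum of $\mathsf K$ is $(2\pi/I)(\mathbb Z+\nu)$.

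Now let $v$ be a normalised eigenvector of $\mathsf K_N$ with eigenvalue $|\varepsilon|\le\eta N$. We localise it by a Combes–Thomas estimate [19]. Let $\ell_n$ be the distance from $n$ to the complement of $(N/4,N)$, and put $\chi_n=e^{a\ell_n}-1$. On the support of $\chi$ the columns of $\mathsf K_N$ and $\mathsf K$ agree. Since $M=fx+\frac12[x,f]$, and similarly for $M^T$,

$$
\left(\tfrac14N\min|f|-C-\eta N\right)\|\chi v\|\le\|(\mathsf K_N-\varepsilon)\chi v\|=\|[\mathsf K_N,\chi]v\|\le CaN\,(\|\chi v\|+1).
$$

For small $a$ and $\eta$ this gives $\|\chi v\|\le C$.

Split $v=v'+v''$ at $n=N/2$, where $v$ is exponentially small. Both parts solve the eigenvalue equation up to $O(e^{-cN})$. If the inner part has $\|v'\|\ge\frac12$, then $\varepsilon$ is exponentially close to the spectrum of $\mathsf K$.

Otherwise $\|v''\|\ge\frac12$. Let $\mathsf K_+$ be the homogeneous operator on $n\le N$, built from the rows $\psi_{n-1}+\lambda\psi_{n+1}-2h\psi_n$ and the last row $\psi_{N-1}-h\psi_N$. The entries of $\mathsf K_N/N-\mathsf K_+$ are $O((N-n+1)/N)$, and $v''$ decays exponentially away from $n=N$. Therefore

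$$
\|\mathsf K_+v''\|\le\eta+C/N.\tag{34}
$$

The operator $\mathsf K_+$ is Fredholm, being a finite-rank perturbation of a Toeplitz operator with invertible symbol. With $t_\pm=h\pm\sqrt{h^2-\lambda}$, its formal null vectors are

$$
\psi_{N-j}\propto t_+^j+t_-^j,\qquad\phi_{N-j}\propto t_+^{-j}+t_-^{-j}.
$$

For $\lambda=0$ the second is absent. It is never square summable, since $|t_+t_-|=|\lambda|\le1$. The first is square summable exactly in the ordered region.

In the disordered region (34) is thus impossible for small $\eta$. In the ordered region it forces $v''$ to be close to a vector with $\phi=0$. The matrix $\Gamma(\psi,\phi)=(\psi,-\phi)$ anticommutes with $\mathsf K_N$, so

$$
0=\langle v'',(\Gamma\mathsf K_N+\mathsf K_N\Gamma)v''\rangle=2\varepsilon\langle v'',\Gamma v''\rangle+O(e^{-cN}).
$$

Hence $\varepsilon=O(e^{-cN})$, which again lies on the ladder since $\nu=0$.

All constants are uniform on compact subsets of either region, where the dimension of the kernel of $\mathsf K_+$ is constant. In the ordered region we follow the path $(s\lambda,sh)$ to the origin, where $\varepsilon_j=j$. In the disordered region we multiply the off-diagonal entries of $M_N$ by $s$, and the same estimates hold down to $s=0$. There $\varepsilon_j=h(2j+1)$ as long as $2j+1<N-1$. Continuity fixes the integers as in section 7, and (6) follows.

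## 9 Summary and conclusion

We have determined the low spectrum of the CTM generator of finite size, for the eight-vertex model at all non-critical couplings and for the free Fermion system at all non-critical fields. For the interacting chain the levels are

$$
E_j^\pm=E_0^++d_j\,\frac{\pi\sqrt{J_z^2-J_y^2}}{K(\kappa)}+O(e^{-cN}),\qquad d_j\le cN,
$$

with $d_j$ given by (4). The proof uses the periodicity of the vertex weights twice. It quantises the levels seen from the corner, and it supplies the kink number which excludes all other low levels. No Bethe ansatz and no expansion in the couplings is needed.

For free Fermions, (6) covers both sides of the disorder line $\lambda=h^2$ and both phases. It replaces the $N$-dependent shift of [1] by the exact offset $\nu$, with an exponentially small remainder. The range $j\le cN$ has the best possible order, since there are only $N$ single-particle levels.

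We have not found the best values of the constants $c$, and our estimates are not uniform at the critical couplings. The crossover to the conformal spectrum therefore remains open for the interacting chain.

## Appendix

We first check (3) in two limits. For $|J_x|=|J_y|$ we have $\kappa=0$ and $\Delta=2\sqrt{J_z^2-J_x^2}$, the known six-vertex spacing.

For $J_z=1$ and small $J_x,J_y$, eq. (3) gives $\Delta=2-\frac12(J_x^2+J_y^2)+\dots$. This can be compared with second-order perturbation theory in (7) for a kink at $n=1$. Only $e_1$ and $2e_2$ shift that state relative to the ground state. They contribute, respectively,

$$
-\tfrac14\left[(J_x+J_y)^2-(J_x-J_y)^2\right]\qquad\text{and}\qquad-4(J_x-J_y)^2\left(\tfrac14-\tfrac18\right).
$$

The sum is $-\frac12(J_x^2+J_y^2)$, as required.

Next we compare (6) with [1]. In the ordered region put $a=\sqrt{(1+\lambda)^2-4h^2}$, $b=1-\lambda$ and $r=2h/(1+\lambda)$. The substitution $\cos p=(\cos p'+r)/(1+r\cos p')$ gives

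$$
I=\int_0^{2\pi}\frac{dp'}{\sqrt{a^2\cos^2p'+b^2\sin^2p'}}=\frac8{a+b}\,K\!\left(\frac{|a-b|}{a+b}\right).
$$

For $\lambda>h^2$ the parameters of [1] are $y_2=(a-b)/(a+b)$ and $q=(a+b)/2$. The spacing of the eigenvalues of $L_0$, which is twice that of the $\varepsilon_j$, is then

$$
\frac{4\pi}{I}=\frac{q\pi}{K(y_2)},
$$

the value found in [1]. At $h=0$ it becomes $\pi/K(\lambda)$, in agreement with (3) for the couplings $(\lambda,0,1)$.

## References

[1] H-P Eckle and T T Truong, *Corner transfer matrix of generalised free Fermion vertex systems*, arXiv:cond-mat/9308009.

[2] R J Baxter, J. Stat. Phys. **15** (1976) 485; **17** (1977) 1; *Exactly Solved Models in Statistical Mechanics* (Academic Press, 1982), ch. 13.

[3] T T Truong and I Peschel, Z. Phys. B **75** (1989) 119; Int. J. Mod. Phys. B **4** (1990) 895.

[4] B Davies, Physica A **154** (1988) 1; **159** (1989) 171.

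[5] R Cuerno, *Spectrum of an elliptic free fermionic corner transfer matrix Hamiltonian*, arXiv:hep-th/9308040.

[6] H Frahm and H B Thacker, J. Phys. A **24** (1991) 5587.

[7] O Foda and T Miwa, Int. J. Mod. Phys. A **7** Suppl. 1A (1992) 279; B Davies, O Foda, M Jimbo, T Miwa and A Nakayashiki, Commun. Math. Phys. **151** (1993) 89.

[8] I Peschel, M Kaulke and Ö Legeza, *Density-matrix spectra for integrable models*, arXiv:cond-mat/9810174.

[9] K Okunishi, *Real-space renormalization group approach for the corner Hamiltonian*, arXiv:cond-mat/0507195.

[10] M G Tetel'man, Sov. Phys. JETP **55** (1982) 306; H B Thacker, Physica D **18** (1986) 348.

[11] V Gritsev and A Polkovnikov, *Integrable Floquet dynamics*, arXiv:1701.05276.

[12] B Nachtergaele, R Sims and A Young, *Quasi-locality bounds for quantum lattice systems. Part I*, J. Math. Phys. **60** (2019) 061101, sections 3–5.

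[13] S Teufel, M Wesle and T Wessel, *Dynamics generated by spatially growing derivations on quasi-local algebras*, arXiv:2511.02941.

[14] B Sutherland, J. Math. Phys. **11** (1970) 3183.

[15] M B Hastings and X-G Wen, Phys. Rev. B **72** (2005) 045141.

[16] J D Johnson, S Krinsky and B M McCoy, Phys. Rev. A **8** (1973) 2526.

[17] A Uhlmann, Rep. Math. Phys. **9** (1976) 273; C A Fuchs and J van de Graaf, IEEE Trans. Inf. Theory **45** (1999) 1216.

[18] E Lieb, T Schultz and D Mattis, Ann. Phys. **16** (1961) 407.

[19] J M Combes and L Thomas, Commun. Math. Phys. **34** (1973) 251.
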